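# Linear law for the mean-field $T_c$ of the Anderson model at arbitrary disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonant impurities have been argued to make the mean-field transition temperature of a strongly disordered superconductor proportional to the attraction $g$, while weak disorder was expected to obey the Anderson theorem. We prove that in the infinite Anderson model the linear law holds for every disorder amplitude $W>0$ and every Fermi level inside the spectrum. Its coefficient depends on the distribution of the potential only through the support. In dimensions $d\ge3$ we obtain matching upper and lower bounds in the region of the Anderson transition. For weak disorder they give $T_c\asymp gW^{d/2}$, and for strong disorder we find the exact coefficient with its first correction. At half filling a plane defect with a flat band raises $T_c$ as soon as $W$ is large compared with the clean transition temperature. In a three-dimensional sample of $N$ sites near the band edge, the bulk value is approached as $g(W^2\ln N)^3$, up to powers of $\ln(1/gW)$.

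## 1. Introduction

If the order parameter self-averages, disorder affects $T_c$ only through the mean density of states [1]. On this basis superconductivity was shown to persist through the localization threshold [2,3]. Feigel'man et al. [4] included the multifractal correlations of critical states and found $T_c\propto g^{1/\gamma}$ with $\gamma\approx0.57$. A related enhancement follows from the renormalization group [5].

Suslov [6] argued that the first Cooper instability has a different origin. For strong disorder it occurs on atomic-scale resonances, so that $T_c\sim g$ wherever the mobility edge lies. This is an order-of-magnitude estimate extrapolated from the one-impurity problem. For weak disorder he set larger resonances aside as improbable and incompatible with electroneutrality, and concluded that the Anderson theorem holds.

Dodaro and Kivelson [7] later observed that the mean-field $T_c$ of an infinite system is set by the best configuration in the ensemble, so that disorder raises it. They did not solve the resulting optimization problem. The enhancement has also been studied numerically [7,8], and rare superconducting regions have been treated in coarse-grained theories [7,9,10].

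Here we treat the optimization problem microscopically and with proofs. Consider on $\mathbb Z^d$

$$H=h+V-E,\qquad (h\psi)(x)=-\sum_{y\sim x}\psi(y),\tag{1}$$

where $E$ is the Fermi level. The $V_x$ are independent and identically distributed, with support $[-W,W]$. The Gor'kov equation is $\Delta=gK_T\Delta$, and the "true $T_c$" of [6] is its instability temperature:

$$K_T(x,y)=T\sum_\omega|G_\omega(x,y)|^2,\qquad T_c=\sup\{T:\ g\|K_T\|>1\}.\tag{2}$$

Here $G_\omega=(H-i\omega)^{-1}$ and $\omega=\pi T(2n+1)$. The depth of the Fermi level inside the spectrum is $\eta=2d+W-|E|$, and we put $\bar\eta=\min(\eta,1)$. The positive constants $c,C,g_0,W_0$ depend only on $d$, and on the parameter $A$ where it appears. We write $X\asymp Y$ for $cY\le X\le CY$.

*(a) Linear law.* For every $d$ and $W>0$, $T_c$ is almost surely equal to a number that depends on the distribution only through $W$. There is a coefficient $\Gamma(E,W)$ such that

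$$\frac{g\Gamma}{4}\le T_c\le\frac g4,\qquad \lim_{g\to0}\frac{T_c}{g}=\frac\Gamma4,\qquad \Gamma>0\iff\eta>0 .\tag{3}$$

*(b) Region of the Anderson transition.* For $d\ge3$, $\eta>0$ and $g\le g_0$,

$$c\,g\,\bar\eta^{-1/2}\min(\bar\eta,W)^{(d+1)/2}\le T_c\le C\,g\,\bar\eta^{\,d/2}.\tag{4}$$

For any fixed $A$ the bounds match in the region $\bar\eta\le AW$:

$$T_c\asymp g\,\min(2d+W-|E|,\,1)^{d/2}.\tag{5}$$

This region contains the whole spectrum when $W\ge1/A$. For weak disorder it contains the tails and a neighbourhood of width of order $W$ of the bare band edge. The standard estimate places the mobility edge within $O(W^2)$ of that edge, although no proof below uses this. In $d=3$, for $|E|=6+o(W)$ and small $W$, we find $0.007\le\Gamma/W^{3/2}\le0.055$.

*(c) Strong disorder.* For $|E|\le W$ and $W\to\infty$,

$$\Gamma=1-\frac{4d}{(W+|E|)^2}+O(W^{-3}).\tag{6}$$

For Gaussian disorder of any nonzero variance, $T_c=g/4$ exactly.

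*(d) Weakly disordered metal.* Let $d\ge3$, $|E|<2d$ and $g\le1$, and let $T_{c0}$ be the clean transition temperature. Then, with a constant depending on $E$,

$$0\le T_c\ln(T_c/T_{c0})\le C_EW.\tag{7}$$

At half filling this bound is attained:

$$T_c\asymp\frac{W}{1+\ln(W/T_{c0})},\qquad E=0,\quad T_{c0}\le W\le1 .\tag{8}$$

Thus the Anderson theorem for $T_c$ fails at $W\sim T_{c0}$, where the scattering rate $\sim W^2$ is still far below $T_{c0}$.

*(e) Finite samples.* Take $d=3$, the uniform distribution, and a periodic cube of $N$ sites. Let $|E+6|\le AW^2$, $W\le W_0$, $g\le g_0$ and $\ell=\ln(1/gW)$. If $\ell^4/W\le\ln N\le W^{-3/2}$, then with probability at least $1-1/N$

$$c\,\ell^{-12}\,g\,(W^2\ln N)^3\le T_c\le C\,g\,(W^2\ln N)^3.\tag{9}$$

All these statements concern the onset of pairing in mean-field theory at a fixed one-electron potential. Phase fluctuations, Hartree shifts and Coulomb effects are not included.

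## 2. General bounds for the Gor'kov kernel

The substitution $\psi(x)\to(-1)^{x_1+\dots+x_d}\psi(x)$, $V\to-V$ reverses the sign of $E$, so we take $E\le0$. A potential is called admissible if $|V_x|\le W$ for all $x$. We write $-\nabla^2=h+2d$.

*Spectral representation.* For a real, finitely supported $\Delta$, also regarded as a multiplication operator, put

$$\mathcal Q_\omega(\Delta)=\sum_{x,y}\Delta_x\Delta_y|G_\omega(x,y)|^2=\operatorname{Tr}\Delta G_\omega\Delta G_\omega^* .$$

If $\Pi$ denotes the spectral projections of $H$, then $m_\Delta(I\times I')=\operatorname{Tr}\Delta\Pi(I)\Delta\Pi(I')$ defines a positive measure of mass $\|\Delta\|^2=\sum_x\Delta_x^2$. We have

$$\langle\Delta,K_T\Delta\rangle=\iint F_T(\epsilon,\epsilon')\,dm_\Delta,\tag{10}$$

$$F_T=T\sum_\omega\frac1{(\epsilon-i\omega)(\epsilon'+i\omega)}=\frac{\tanh\frac{\epsilon}{2T}+\tanh\frac{\epsilon'}{2T}}{2(\epsilon+\epsilon')}=\frac1{4T}\int_0^1\frac{dz}{\cosh^2\frac{z\epsilon-(1-z)\epsilon'}{2T}} .\tag{11}$$

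Let $\Lambda(T)$ be the supremum of $\|K_T\|$ over admissible potentials. By (11), $4T\Lambda(T)$ is nondecreasing in $T$ and at most 1. We define

$$\Gamma=\lim_{T\to0}4T\Lambda(T).\tag{12}$$

*Removal of randomness.* The following support argument, familiar for random spectra [11], makes the principle of [7] precise. Any admissible pattern on a finite set occurs to a given accuracy with positive probability. It therefore occurs almost surely in one of infinitely many disjoint translates of that set. Taking countably many patterns and accuracies, we see that almost surely every admissible $V'$ is a pointwise limit of translates of $V$.

Pointwise convergence of potentials implies strong convergence of $G_\omega$. Since $|G_\omega(x,y)|\le1/|\omega|$, the form (10) converges too. The norm is translation invariant, so $\|K_T[V]\|\ge\|K_T[V']\|$. Hence almost surely $\|K_T\|=\Lambda(T)$ for all $T$.

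If $T<g\Gamma/4$, then $g\Lambda(T)>1$. Conversely, $g\Lambda(T)>1$ implies $T<g/4$, and then by monotonicity $T<\frac g4\cdot g\Lambda(g/4)$. The last factor tends to $\Gamma$ as $g\to0$. This proves (3), except for the criterion $\Gamma>0\iff\eta>0$, which is obtained in Sec. 3.

*Upper bound.* The kernel is symmetric with nonnegative entries, so its norm is at most its largest row sum. By the de Gennes sum rule [12], used in this way in [6],

$$\|K_T\|\le\sup_xT\sum_\omega\|G_\omega\delta_x\|^2=\sup_x\langle\delta_x,\chi_T(H)\delta_x\rangle,\tag{13}$$

where $\chi_T(\epsilon)=\tanh(\epsilon/2T)/2\epsilon\le\min(1/4T,\,1/2|\epsilon|)$.

*Lower bounds.* The trace $\operatorname{Tr}\Delta X\Delta X$ is increasing in the operator $X\ge0$. The imaginary part of $G_\omega(x,y)$ is $\omega S(x,y)$, with $S=(H^2+\omega^2)^{-1}$. For $\Delta\ge0$ this gives

$$\mathcal Q_\omega(\Delta)\ge\omega^2\operatorname{Tr}\Delta S\Delta S\ge\omega^{-2}\operatorname{Tr}\Delta P\Delta P,\tag{14}$$

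where $P$ projects on $\ker H$. By continuity this holds for all square-summable $\Delta\ge0$.

For a real normalized $\psi$, the Cauchy–Schwarz inequality gives $S\ge|\psi\rangle\langle\psi|/(\omega^2+\|H\psi\|^2)$. Put $\Delta=\psi^2$ and $I_4=\sum_x\psi(x)^4$ in the first inequality (14). Since $T\sum_\omega\omega^{-2}=1/4T$,

$$\|K_T\|\ge\frac{I_4}{4T}\ \ \text{if } H\psi=0,\qquad \|K_T\|\ge\frac{I_4}{16T}\ \ \text{if }\|H\psi\|\le\pi T.\tag{15}$$

The one-level formula $T_c=gI_4/4$ of [6] is therefore a rigorous lower bound, even for a level embedded in a continuum.

*Frequency cut-off.* For $\pi T\le\Omega$,

$$T\sum_{|\omega|\ge\Omega}\omega^{-2}\le\frac{2T}{\Omega^2}+\frac1{\pi\Omega}\le\frac1\Omega .\tag{16}$$

With a cut-off $|\omega|<\omega_0$ and $g\le\omega_0$, the transition temperature thus lies between $T_c(g')$ and $T_c(g)$, where $1/g'=1/g+1/\omega_0$. The limit in (3) is unchanged.

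## 3. Levels at the Fermi energy

A weak potential cannot bind a state by a barrier inside the band, but it can do so by Bragg reflection [13,14]. We need a version of this fact that is uniform up to the band edge. It is proved in Appendix A.

> For $e\in[-2,2]$ and $0<w\le1$ there is a potential on the chain, with $|v_n|\le w$, that has a normalized eigenfunction of energy $e$ satisfying
> $$I_4\ge\frac{c\,w}{\sqrt{4-e^2}+\sqrt w}.\tag{17}$$

*Lower bound in (4).* Put $w=\min(\bar\eta,W)$ and $E'=\max(E,-2d)$, so that $|E-E'|+w\le W$. Write $E'=e_1+\dots+e_d$, with $e_1\in[-2,2]$ and $e_2,\dots,e_d\in\{-2,2\}$. If $\eta\le1$, take $e_2=\dots=e_d=-2$. In all cases $4-e_1^2\le4\bar\eta$.

Apply (17) to each $e_i$ with amplitude $w/d$. The potential $V_x=E-E'+\sum_iv^{(i)}(x_i)$ is admissible, and the product of the $d$ eigenfunctions is annihilated by $H$. Since $I_4$ is multiplicative, (15) gives

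$$\Gamma\ge c\,\frac{w}{\sqrt{\bar\eta}}\,w^{(d-1)/2}\tag{18}$$

in every dimension. Together with $T_c\ge g\Gamma/4$, this is the lower bound in (4). Inside the band the state is elongated, as in known examples of embedded eigenvalues [15].

*Upper bound in (4).* We have $H=-\nabla^2+U_x$ with $U_x\ge-\eta$. The Feynman–Kac formula gives $e^{-tH}(x,x)\le e^{t\eta}p_t$, where

$$p_t=\Big(\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,e^{-2t(1-\cos k)}\Big)^d\le(4t)^{-d/2}.$$

The weight of $\delta_x$ at energies not exceeding $\epsilon$ therefore obeys, for all $t>0$,

$$\mathcal N_x(\epsilon)\le e^{t(\epsilon+\eta)}p_t .\tag{19}$$

For $\epsilon\ge\eta>0$, the choice $t=1/\epsilon$ gives $\mathcal N_x(\epsilon)\le\min(1,C\epsilon^{d/2})$. For $d\ge3$, (13) and integration by parts yield

$$\|K_T\|\le\sup_x\Big[\frac{\mathcal N_x(\eta)}{4T}+\int_\eta^\infty\frac{\mathcal N_x(\epsilon)}{2\epsilon^2}\,d\epsilon\Big]\le\frac{C\bar\eta^{\,d/2}}{T}+C.\tag{20}$$

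For $g\le1/2C$ this is the upper bound in (4).

In any dimension, (13) also gives $4T\|K_T\|\le\sup_x\mathcal N_x(\epsilon)+2T/\epsilon$ for $\epsilon>0$. Letting $T\to0$ and then $\epsilon\to0$, we obtain

$$\Gamma\le\inf_{t>0}e^{t\eta}p_t .\tag{21}$$

This vanishes for $\eta\le0$, which completes the proof of (3).

*Constants at the band edge.* Let $d=3$, $E=-6+o(W)$ and $W\to0$. Since $p_t\simeq(4\pi t)^{-3/2}$, the choice $t=3/2W$ in (21) gives the upper constant $(e/6\pi)^{3/2}<0.055$.

For the lower constant take $\psi\propto\prod_iu(x_i)$ with $u(n)=1/\cosh\kappa n$. The ratio $[u(n+1)+u(n-1)]/u(n)$ lies between $2/\cosh\kappa$ and $2\cosh\kappa$. Hence $V=E-h\psi/\psi$ is admissible for some $\kappa$ with $\kappa^2\simeq W/3$. Then $I_4\simeq(\kappa/3)^3\simeq3^{-9/2}W^{3/2}$, and $3^{-9/2}>0.007$.

## 4. Strong disorder

Let $-W\le E\le0$ and $U=W+|E|$, with $W$ large. Denote by $\epsilon_k$ the dispersion of $h$, and by a bar the average over the Brillouin zone.

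*A tuned site.* Set $V_x=W$ for $x\ne0$ and $\psi=(h+U)^{-1}\delta_0$. Then $H\psi=0$ provided $V_0=E+U-1/\psi(0)$. This value is admissible, because $1/U\le\psi(0)\le1/(U-2d)$. The odd moments of $\epsilon_k$ vanish and $\overline{\epsilon_k^2}=2d$, so

$$\frac{\psi(0)^2}{\|\psi\|^2}=\frac{\big[\,\overline{(U+\epsilon_k)^{-1}}\,\big]^2}{\overline{(U+\epsilon_k)^{-2}}}=1-\frac{2d}{U^2}+O(U^{-4}).$$

By (15), $\Gamma\ge1-4d/U^2-O(U^{-4})$.

*Arbitrary configurations.* We must show that no cluster of resonances does better at this order. Put $b=U+2d\ge\|H\|$ and $f(\epsilon)=1-\epsilon^2/b^2$.

The Cauchy–Schwarz inequality in (11) gives $F_T^2\le\chi_T(\epsilon)\chi_T(\epsilon')$. Thus $4TF_T$ is at most 1 and tends to zero uniformly outside any neighbourhood of the origin. It follows that $4TF_T\le f(\epsilon)f(\epsilon')+o(1)$ uniformly on $[-b,b]^2$ as $T\to0$, and

$$\Gamma\le\sup_{V,\ \|\Delta\|=1}\ \sum_{x,y}\Delta_x\Delta_y\,f(H)(x,y)^2 .\tag{22}$$

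Let $u_x=(V_x-E)/b$ and $\delta=2d/b^2\le1/4$. The entries of $f(H)$ are $1-\delta-u_x^2$ on the diagonal, $(u_x+u_y)/b$ between neighbours, $O(b^{-2})$ at distance two, and zero otherwise. The sum in (22) is therefore at most

$$\sum_x(1-\delta-u_x^2)^2\Delta_x^2+\frac4{b^2}\sum_xu_x^2|\Delta_x|\sum_{y\sim x}|\Delta_y|+\frac C{b^4}.$$

Since $|u_x|\le1$, we have $(1-\delta-u_x^2)^2\le(1-\delta)^2-u_x^2/2$. The second term is at most $\frac12\sum_xu_x^2\Delta_x^2+32d^2/b^4$. The terms containing $u_x$ cancel, so $\Gamma\le(1-\delta)^2+Cb^{-4}$. This proves (6).

For Gaussian disorder the support argument of Sec. 2 applies to every bounded $V'$. Letting $W\to\infty$ in (6) gives $\|K_T\|=1/4T$, and so $T_c=g/4$.

## 5. Plane defect and the limits of the Anderson theorem

For $d\ge3$ the clean density of states is bounded and continuous, and it is positive inside the band. Let $\nu(\epsilon)$ be this density, with energy counted from the Fermi level. The clean kernel has norm $\Lambda_0(T)=\int\nu\chi_T\,d\epsilon$, and $g\Lambda_0(T_{c0})=1$. For $T\le1$,

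$$-T\Lambda_0'(T)=\int\frac{\nu(\epsilon)\,d\epsilon}{4T\cosh^2(\epsilon/2T)}\in[c_E,\,C].\tag{23}$$

*Upper bound.* Put $n_x(\omega)=\|G_\omega\delta_x\|^2$, and let $n^0(\omega)\le C/|\omega|$ be its clean value. By the resolvent identity, each of $n_x$ and $n^0$ is at most $(1+W/|\omega|)^2$ times the other. Hence

$$|n_x(\omega)-n^0(\omega)|\le CW/\omega^2,\qquad|\omega|\ge W.\tag{24}$$

The function $\omega^2n_x(\omega)$ increases with $|\omega|$, so $n_x(\omega)\le CW/\omega^2$ for $|\omega|<W$. Summing in (13),

$$\Lambda_0(T)\le\Lambda(T)\le\Lambda_0(T)+CW/T,\tag{25}$$

where the first inequality holds because $V=0$ is admissible. With (23) this proves (7).

For $W\ge T_{c0}$ put $\mathcal L=1+\ln(W/T_{c0})$. If $T_c=MW/\mathcal L$ with $M\ge e$, then $\ln(T_c/T_{c0})\ge\mathcal L-\ln\mathcal L\ge\mathcal L/2$. Inequality (7) then bounds $M$, which gives the upper bound in (8).

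*A flat band.* Let $E=0$ and $W\le1$. Use the coordinates $s=x_1+\dots+x_d$ and $y=(x_2,\dots,x_d)$, and consider

$$V_x=v_s=(-1)^{s+1}\,W\operatorname{sign}s,\qquad v_0=0.\tag{26}$$

This is a domain wall in a staggered potential. After a Fourier transform in $y$ and a gauge transformation, $H$ becomes a family of chains with potential $v_s$ and hopping

$$\tau(p)=\Big|1+\sum_{j=2}^de^{ip_j}\Big|\le d .$$

For almost every $p$, define $\kappa(p)>0$ by $2\tau\sinh\kappa=W$. Let $\sigma_0,\sigma_1,\dots$ be the periodic sequence $1,1,-1,-1,\dots$, and put

$$u_s=\sqrt{\tanh\kappa}\;\sigma_se^{-\kappa s},\qquad u_{-s}=(-1)^su_s\qquad(s\ge0).\tag{27}$$

This function is normalized and satisfies $\tau(u_{s+1}+u_{s-1})=v_su_s$. For $s\ge1$ this follows from $\sigma_{s+1}=-\sigma_{s-1}$ and $\sigma_{s-1}=(-1)^{s+1}\sigma_s$. For $s=0$ both sides vanish, and for $s<0$ it follows by reflection.

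The wall thus carries an exactly flat band at the Fermi level. It is a lattice form of the Jackiw–Rebbi mode [16], and flat surface bands are known to give $T_c\propto g$ [17]. To obtain (8) we must add its contribution to the Cooper logarithm of the bulk.

*Lower bound.* Take $\Delta\propto e^{-W|s|}$ for $y$ in a large cube and $\Delta=0$ elsewhere, with $\|\Delta\|=1$. As the cube grows, Parseval's identity shows that the contribution of the band (27) to $\operatorname{Tr}\Delta P\Delta P$ tends to

$$\tanh W\int\frac{d^{d-1}p}{(2\pi)^{d-1}}\Big[\frac{\tanh\kappa}{\tanh(\kappa+W/2)}\Big]^2 .$$

Since $\kappa\ge W/3d$, the bracket is at least $\kappa/(\kappa+W/2)\ge c$. For a sufficiently large cube, therefore,

$$\operatorname{Tr}\Delta P\Delta P\ge cW,\qquad\sum_{x\sim x'}(\Delta_x-\Delta_{x'})^2\le CW^2 .\tag{28}$$

Let $\pi T<W$. By (14), the two frequencies $\pm\pi T$ contribute at least $cW/T$ to $\langle\Delta,K_T\Delta\rangle$. For $|\omega|\ge W$ we use the identities

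$$\mathcal Q_\omega(\Delta)=\sum_x\Delta_x^2\,n_x(\omega)-\tfrac12\|[\Delta,G_\omega]\|_{\rm HS}^2,\qquad[\Delta,G_\omega]=G_\omega[h,\Delta]G_\omega .$$

By (28), the squared Hilbert–Schmidt norm is at most $CW^2\omega^{-2}\sup_xn_x\le CW/\omega^2$. With (24) we get $\mathcal Q_\omega\ge n^0(\omega)-CW/\omega^2$, and by (16) these errors sum to $O(1)$.

The remaining frequencies contribute nonnegative terms. Also $T\sum_{|\omega|<W}n^0(\omega)\le C\ln(W/T)$. Hence, for $T\le\theta_0W$ with a small constant $\theta_0$,

$$\Lambda(T)\ge\Lambda_0(T)+\frac{cW}T-C\ln\frac WT\ge\Lambda_0(T)+\frac{cW}{2T}.\tag{29}$$

Take $T=\theta W/\mathcal L$ with $\theta\le\theta_0$. By (23), $\Lambda_0(T)\ge\Lambda_0(W)\ge1/g-C\mathcal L$. For small $\theta$ the last term in (29) exceeds $C\mathcal L$, so $g\Lambda(T)>1$. This completes the proof of (8).

## 6. Dependence on the sample size

We now adopt the assumptions of (e). The relevant energy scale is that of the optimal fluctuation [18]: a level of depth $\mu$ has probability $\exp(-{\rm const}\cdot\sqrt\mu/W^2)$, so the deepest one has $\mu\sim(W^2\ln N)^2$. The precise estimate we need is proved in Appendix B.

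> Let $B\subset\mathbb Z^3$ be finite, and let the $\xi_x$, $x\in B$, be independent and centred, with $|\xi_x|\le2W$. If $CW^2\ln(2|B|)\le\mu\le1$, then with probability at least $1-\exp(-c\sqrt\mu/W^2)$, all $\phi$ supported in $B$ satisfy
> $$|\langle\phi,\xi\phi\rangle|\le\tfrac14\langle\phi,(-\nabla^2+\mu)\phi\rangle .\tag{30}$$

In both applications below $\mu\ge cW^2\ell^2$ and $\ln|B|\le C\ell$. For small $W_0$ the hypothesis is thus satisfied, and $|E+6|\le\mu$.

*Upper bound.* Put $\sqrt\mu=C_1W^2\ln N$. Choose a partition of unity $\sum_j\zeta_j^2=1$ by at most $N$ functions, supported in cubes of side $C\mu^{-1/2}$, with $\sum_j(\zeta_j(x)-\zeta_j(y))^2\le C\mu$ for neighbouring sites. Expanding the squares gives

$$\sum_j\langle\zeta_j\phi,-\nabla^2\zeta_j\phi\rangle\le\langle\phi,(-\nabla^2+C\mu)\phi\rangle .$$

For large $C_1$, (30) holds with $\xi=V$ in all these cubes, with probability at least $1-1/2N$. On this event $H+C\mu\ge\frac34(-\nabla^2+\mu)$. The spectral theorem and the operator monotonicity of the inverse then give

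$$|G_\omega|\le C'\Big(1+\frac\mu{|\omega|}\Big)(H+C\mu+|\omega|)^{-1}\le C''\Big(1+\frac\mu{|\omega|}\Big)R_\omega,$$

where $R_\omega=(-\nabla^2+\mu+|\omega|)^{-1}$ and $|G_\omega|=(H^2+\omega^2)^{-1/2}$.

In the eigenbasis of $H$ one sees that $\mathcal Q_\omega(\Delta)\le\operatorname{Tr}\Delta|G_\omega|\Delta|G_\omega|$. The side of the sample exceeds $\mu^{-1/2}$, so for $\|\Delta\|=1$

$$\operatorname{Tr}\Delta R_\omega\Delta R_\omega\le\|R_\omega\delta_0\|^2\le C\min\{(\mu+|\omega|)^{-1/2},\ \omega^{-2}\}.$$

Summation over $\omega$ yields $\|K_T\|\le C\mu^{3/2}/T+C$ for all $T$. This gives the upper bound in (9).

*Creation of a resonance.* For the lower bound put $\sqrt\mu=c_1W^2\ell^{-3}\ln N$. Let $D\subset B$ be concentric cubes of sides about $\mu^{-1/2}$ and $C_2\ell\mu^{-1/2}$, and set $T=g/(32|B|)$. We fix first $C_2$ large, then $c_1$ small, and then $W_0$ small. In particular $\mu\ge e^{-2\ell}$ and $T\ge e^{-4\ell}$.

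Write $H_B$ for the restriction of $H$ to $B$. For $x\in D$, call a configuration on $B\setminus\{x\}$ *tunable* if $H_{B\setminus D}\ge\mu$ and some value $v_*\in[-W,W]$ of $V_x$ makes zero an eigenvalue of $H_B$.

To estimate the probability of this, use the tilted densities $(1+3\bar vv/W^2)/2W$ on $[-W,W]$, which have mean $\bar v$. Draw $V^+$ with mean $3\mu$ on all of $B$. Obtain $V^-$ from it by redrawing the sites of $D$ independently with mean $-C_3\mu$.

With probability at least $1/2$, (30) holds for the centred parts of both. Then $H_B[V^+]\ge\mu$. For a large absolute constant $C_3$, the operator $H_B[V^-]$ has a negative eigenvalue, as is seen by testing it on the ground state of $-\nabla^2$ in $D$.

Pass from $V^+$ to $V^-$ one site at a time, in a fixed order. The lowest eigenvalue crosses zero at some step. Hence, for some fixed $x\in D$, the intermediate configuration on $B\setminus\{x\}$ is tunable with probability at least $1/(2|D|)$.

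The law of that configuration is a product of tilted laws. Its density relative to the uniform law has second moment

$$\prod_y(1+3\bar v_y^2/W^2)\le\exp(C\mu^2|B|/W^2).$$

We apply the Cauchy–Schwarz inequality and then use the independence of $V_x$. Under the true law, the probability that the configuration is tunable and $|V_x-v_*|\le T$ is at least

$$\frac1{4|D|^2}\,\frac T{2W}\,e^{-C\mu^2|B|/W^2}\ge e^{-C\ell-Cc_1\ln N}\ge N^{-1/3}.\tag{31}$$

The sample contains at least $N^{2/3}$ disjoint copies of $B$. One of them realizes this event with probability at least $1-e^{-N^{1/3}}$.

*Confinement of the resonance.* Let $\psi$ be the normalized zero mode of $H_B$ at $V_x=v_*$, and let $\phi$ be its restriction to $B\setminus D$. The function $H_{B\setminus D}\,\phi$ has norm at most 6 and is supported next to $D$.

Following Combes and Thomas [19], put $\rho(y)=\kappa\operatorname{dist}(y,D)$ with $6(\cosh\kappa-1)=\mu/2$. Conjugation by $e^\rho$ changes the symmetric part of $H_{B\setminus D}$ by at most $\mu/2$ in norm. Therefore

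$$\tfrac\mu2\|e^\rho\phi\|^2\le\langle e^\rho\phi,\,e^\rho H_{B\setminus D}\,\phi\rangle\le C\|e^\rho\phi\|.$$

On the boundary layer of $B$ we have $\rho\ge cC_2\ell$. Extend $\psi$ by zero. For large $C_2$, and any potential outside $B$,

$$\|H\psi\|\le T+C\mu^{-1}e^{-cC_2\ell}\le\pi T .$$

Since $I_4\ge1/|B|$, (15) gives $g\|K_T\|\ge2$. Thus $T_c\ge T\ge cg\mu^{3/2}\ell^{-3}$, which is the lower bound in (9).

## 7. Conclusion

The linear law proposed in [6] for strong disorder holds at every disorder strength in the model (1), (2). Its independence of the Anderson transition is exact, because $T_c$ depends only on the support of the distribution. For large $W$ the uniform distribution localizes all states [20], yet a distribution with the same support and arbitrarily small variance has the same $T_c$.

For weak disorder the picture differs from that of [6]. The instability is produced by extended arrangements of weak impurities: wells of size $W^{-1/2}$ near the band edge, and domain walls at half filling. In $d=3$ these give $\Gamma\asymp W^{3/2}$ by (5) and $\Gamma\asymp W$ by (25) and (29), so the coefficient does depend on the Fermi level.

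Equation (9) shows how rare the wells are. Up to powers of $\ell$, the bulk value is reached at $\ln N\sim W^{-3/2}$. Our results therefore do not contradict [2–5] when those are read as theories of the temperature at which superconductivity fills the sample.

Two gaps remain. For weak disorder and a generic Fermi level deep in the band, (18) and (25) give only $cW^{(d+1)/2}\le\Gamma\le CW$, so the linear law is proved there but the exponent of $W$ is not determined. The bounds in (9) differ by a power of $\ell$.

## Appendix A. Proof of (17)

We use a discrete variant of the von Neumann–Wigner construction [13]. By symmetry, take $e=-2\cos k$ with $0\le k\le\pi/2$. Put

$$s_n=\cos k(n-\tfrac12),\qquad q_n=s_n^2s_{n+1}^2=\tfrac14(\cos k+\cos2kn)^2 .$$

For $m=2M+1$, the sum $\sum_{|n|\le M}\cos2nz=\sin mz/\sin z$ is at least $-0.4m$. Indeed, it suffices to take $m\ge3$ and $0\le z\le\pi/2$. The sum can be negative only for $z\ge\pi/m$, where its modulus is at most $1/\sin(\pi/m)\le m/(3\sin\frac\pi3)<0.4m$. Expanding the square in $q_n$, we find

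$$\sum_{|n|\le M}q_n\ge\frac m4\big(\cos^2k-0.8\cos k+0.3\big)\ge\frac m{32}.\tag{A.1}$$

Let $\beta=w/[6(\sin k+\sqrt w)]\le1/6$ and $\beta_n=\min(\beta^2n,\beta)$. Define

$$a_0=1,\qquad a_{n+1}=a_n(1-\beta_nq_n)\quad(n\ge0),\qquad a_{1-n}=a_n,\qquad u_n=a_ns_n .$$

For $n\ge1$,

$$u_{n+1}+u_{n-1}-2\cos k\,u_n=(a_{n+1}-a_n)s_{n+1}-(a_n-a_{n-1})s_{n-1}=v_nu_n,$$

$$v_n=s_n\Big[\frac{\beta_{n-1}\,s_{n-1}^3}{1-\beta_{n-1}q_{n-1}}-\beta_ns_{n+1}^3\Big].$$

With $v_{1-n}=v_n$ we have $(h+v)u=eu$ on the whole chain. The coefficients of the two cubes differ by at most $3\beta^2$, and $|s_{n+1}^3-s_{n-1}^3|\le6\sin k$. Hence $|v_n|\le6\beta\sin k+3\beta^2\le w$.

From (A.1), the evenness of $q_n$ and $\sum_{j\ge1}(\beta-\beta_j)\le1/2$, we get $a_n\le e^{1-\beta n/32}$ for $n\ge1$. Thus $\sum u_n^2\le C/\beta$.

For $M=\lfloor1/\beta\rfloor$ and $-M\le n\le M+1$, we have $a_n\ge(1-\beta)^{1/\beta}\ge1/4$. Since $2q_n\le s_n^4+s_{n+1}^4$, (A.1) gives $\sum u_n^4\ge c/\beta$. After normalization $I_4\ge c\beta$, which is (17).

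## Appendix B. Proof of (30)

Let $R=(-\nabla^2+\mu)^{-1}$ on $\mathbb Z^3$, $Y_x=R^{1/2}|\delta_x\rangle\langle\delta_x|R^{1/2}$ and $X=\sum_{x\in B}\xi_xY_x$. It suffices to show that $\|X\|\le1/4$ with the stated probability. We use two standard inequalities.

1. For independent centred Hermitian $n\times n$ matrices with $X_k^2\le Z_k^2$, the $Z_k$ being nonrandom, $\mathbb P(\|\sum X_k\|\ge t)\le2n\,e^{-t^2/8\sigma^2}$, where $\sigma^2=\|\sum Z_k^2\|$ [21, Theorem 1.3].
2. A convex function of independent variables in $[0,1]$, with Euclidean Lipschitz constant 1, exceeds its mean by $t$ with probability at most $e^{-t^2/2}$ [22, Theorem 6.10].

The $Y_x$ act in a space of dimension $|B|$, and $\sum_xY_x^2\le R(0,0)R\le C/\mu$. Under the stated hypothesis, the first inequality gives

$$\mathbb E\|X\|\le CW\sqrt{\ln(2|B|)/\mu}\le1/8.$$

The norm $\|X\|$ is convex in $\xi$, and

$$\|X\|^2\le\operatorname{Tr}X^2=\sum_{x,y}\xi_x\xi_yR(x,y)^2\le\|R\delta_0\|^2\sum_x\xi_x^2\le C\mu^{-1/2}\sum_x\xi_x^2 .$$

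Its Lipschitz constant is thus at most $C\mu^{-1/4}$. After rescaling the variables, the second inequality gives $\mathbb P(\|X\|>1/4)\le\exp(-c\sqrt\mu/W^2)$.
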